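\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathrm E}
\newcommand{\ua}{\underline{\alpha}}

\begin{document}
\begin{center}
\Large\textbf{Sequential location of the mode and optimal sample sizes at every regression function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how many sequentially chosen noisy observations are needed to locate the mode of a regression function, separately for each function in an anisotropic H\"older class of smoothness above two. The maximum may be flat, degenerate, on the boundary or nearly tied with other peaks. For any closed set, the sample size needed to conclude with error probability $\delta$ that the mode avoids the set is $V\log(1/\delta)+S$, where $V$ and $S$ are explicit integrals. The first term is necessary at the given function. The second is necessary at a function whose integrals are no larger in order. One procedure attains both, up to an iterated logarithm on the second that cannot be removed in general. It follows that no procedure is optimal at all functions, although ours is nearly optimal at every infinitely differentiable one. We deduce bounds for confidence regions of any symmetric convex shape and obtain new rates at degenerate maxima. For the optimization error we show that a single procedure is optimal at every function up to an iterated logarithm, including where the rate is faster than $n^{-1/2}$.
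\end{abstract}

\section{Introduction}
Suppose that we observe
\begin{equation}\label{eq:model}
Y_i=f(X_i)+\varepsilon_i,\qquad i=1,2,\dots,
\end{equation}
where the errors are independent $\mathrm N(0,1)$ and each design point $X_i\in\X=[0,1]^d$ may depend on the earlier data. We wish to locate the mode $\mu$, a point at which $f$ is largest, with a guaranteed error probability.

The problem goes back to Kiefer and Wolfowitz \cite{KW}. If $f$ has smoothness $\alpha$ and a well-separated interior maximum with nonsingular Hessian, the sequential minimax rate for $\mu$ is $n^{-(\alpha-1)/(2\alpha)}$; see Fabian \cite{Fab}, Chen \cite{Chen} and Polyak and Tsybakov \cite{PT}. Belitser, Ghosal and van Zanten \cite{BGZ} reached this rate in two stages when $\alpha$ is large enough. Yoo and Ghosal \cite{YG} did so with a Bayesian procedure over anisotropic classes. In these results the dimension disappears from the rate, but only under assumptions on the shape of $f$ that the experimenter seldom knows to hold. They say nothing about ridges, plateaus or competing peaks, and they give no confidence statement that remains valid if such features are present.

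Work that allows general shapes has concentrated on function values. Minsker \cite{Min} studied the extreme value and the associated level set under margin conditions. Wang, Balakrishnan and Singh \cite{WBS} obtained local minimax rates for the optimization error $\max f-f(\hat\mu)$, up to powers of $\log n$ and under regularity conditions on the level sets. Their upper bound contains a term $n^{-1/2}$, so it misses the acceleration found in \cite{PT}. For Lipschitz functions, Bachoc, Cesari and Gerchinovitz \cite{BCG}, de Montbrun and Gerchinovitz \cite{MG} and Zhao \cite{Zhao} express the cost of certifying a small optimization error as an integral of a power of $\max f-f$. Zhao's bounds for noisy data match up to an iterated logarithm. For location, Wanner et al.\ \cite{Wan} give a lower bound for univariate Lipschitz functions under local unimodality; see the account in \cite{Zhao}. Function-by-function results for univariate convex functions are due to Cai, Chen and Zhu \cite{CCZ} for a fixed design and to Breuer, Bakhtiari and Jamieson \cite{BBJ} for a sequential one.

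In this paper we treat location in the smoothness range of \cite{BGZ,YG} and assume nothing about shape. The gap $\max f-f(y)$ is then the wrong measure of difficulty, because a point can also be ruled out through derivatives estimated from distant observations. We replace it by an effective gap, which is explicit and is equivalent to the distance from $f$ to the functions maximized at $y$. Two integrals then govern the sample size. One is the cost of ruling out the wrong points when a good point is at hand. The other is the cost of searching for a good point. We prove that both are needed and construct one procedure that attains them, up to an iterated logarithm. For the optimization error the two costs merge, and a single procedure is optimal at every function up to the same factor.

Several tools are borrowed. Separating search from verification is due to Karnin \cite{Kar}. We use median elimination \cite{EMM} in the way that Karnin, Koren and Somekh \cite{KKS} use it, and a quadratic penalty as in the variational principle of Borwein and Preiss \cite{BP}. The change of measure inequality is standard \cite{KCG}, and the necessity of an iterated logarithm follows Farrell \cite{Far}. For finitely many arms, costs that are invisible as $\delta\to0$ were exhibited by Simchowitz, Jamieson and Recht \cite{SJR}. The effective gap, the resulting integrals and the matching bounds are, to our knowledge, new.

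Section \ref{sec:not} introduces the effective gap and the two integrals, and Section \ref{sec:proc} describes the procedure. Section \ref{sec:main} contains the results on location and Section \ref{sec:opt} the result on the optimization error. Examples follow in Section \ref{sec:ex} and open questions in Section \ref{sec:con}. Proofs are in Section \ref{sec:proofs}, with auxiliary lemmas in Section \ref{sec:app}.

\section{Notations and assumptions}\label{sec:not}
Fix real numbers $\alpha_1,\dots,\alpha_d>2$. Put $\ua=\min_k\alpha_k$, $\ell_k=\lceil\alpha_k\rceil-1$ and $\omega=\sum_k1/\alpha_k$. Let $D_k$ denote differentiation in $x_k$. The seminorm $[f]$ is the smallest $L$ such that, for every $k$,
\[
|D_k^{\ell_k}f(x)-D_k^{\ell_k}f(x')|\le L|x_k-x_k'|^{\alpha_k-\ell_k}
\]
whenever $x,x'$ differ only in coordinate $k$. Let $\HH(L)$ be the class of continuous $f$ on $\X$ with $[f]\le L$. It contains the anisotropic H\"older ball of radius $L$ in \cite{YG}. The values of $\alpha_k$ and $L$ are known. Any known error variance reduces to \eqref{eq:model} by scaling.

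A procedure consists of a possibly randomized sequential design, a stopping time $T\le\infty$ and a decision. Error probabilities satisfy $0<\delta\le1/4$. Positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $d$, the $\alpha_k$ and $L$, unless stated otherwise. In statements that assume $[f]<L$ they may also depend on $L-[f]$.

Write $\|\cdot\|$ for the Euclidean norm and $G_f(y)=\max f-f(y)$ for the gap. Define
\[
\rho(x,y)=\max_k|x_k-y_k|^{\alpha_k},\quad B(y,r)=\{x:\rho(x,y)\le r\},\quad
t_\eta(x,y)=\bigl((x_k-y_k)\eta^{-1/\alpha_k}\bigr)_{k\le d}.
\]

\begin{definition}
A function $f$ is \emph{$(\eta,K)$-capped at $y$ on $U$} if there is $v\in[-K,K]^d$ such that
\[
f(x)\le f(y)+\eta\bigl(v^Tt+K\|t\|^2\bigr),\qquad t=t_\eta(x,y),\quad\text{for all }x\in U.
\]
The \emph{effective gap} of $y\in\X$ is
\[
\Delta_f(y)=\inf\{\eta>0:\ G_f(y)\le\eta\text{ and $f$ is $(\eta,1)$-capped at $y$ on $\X$}\}.
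\]
\end{definition}

Clearly $\Delta_f\ge G_f$, and $\Delta_f$ vanishes exactly at the maximizers. If $f$ is concave and $y$ is an interior point, then
\begin{equation}\label{eq:concave}
\Delta_f(y)=\max\Bigl\{G_f(y),\ \max_k|D_kf(y)|^{\alpha_k/(\alpha_k-1)}\Bigr\}.
\end{equation}
For any $f$ that is differentiable at an interior point $y$, the right side is a lower bound. The following result explains the definition.

\begin{proposition}\label{prop:dist}
If $f\in\HH(L)$, $[f]<L$ and $\Delta_f(y)\le1$, then
\[
\Delta_f(y)\asymp\inf\{\|g-f\|_\infty:\ g\in\HH(L),\ g(y)=\max g\}.
\]
\end{proposition}

For $A\subset\X$ and a function $b\ge0$ on $A$, let
\[
I(A,b)=\int_\X\sup_{y\in A}\{b(y)+\rho(x,y)\}^{-(2+\omega)}\,dx,
\]
with $I(\emptyset,b)=0$. The quantities in our theorems are
\begin{equation}\label{eq:VS}
V_f(A)=I(A,\Delta_f),\qquad S_f(\eta)=I(\X,\eta+G_f),\qquad \eta_f(A)=\min\Bigl\{1,\inf_A\Delta_f\Bigr\}.
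\end{equation}
We call $V$ the \emph{verification cost} and $S$ the \emph{search cost}. If $A$ is closed and contains no maximizer, then $\eta=\eta_f(A)>0$, and Lemma \ref{lem:I} gives
\begin{equation}\label{eq:order}
\eta^{-2}\lesssim1+V_f(A)\lesssim S_f(\eta)\le\eta^{-(2+\omega)}.
\end{equation}
Finally, put $\Lambda(\eta)=\log\log(16/\eta)$. By \eqref{eq:order}, $\Lambda(\eta)\asymp\log\log\{16+S_f(\eta)\}$.

\section{Local polynomial fits, verification and search}\label{sec:proc}
Let $\eta_j=2^{-j}$ for $j\ge0$. The \emph{cells} of stage $j$ are the closed boxes of the grid on $\X$ with mesh $2^{-\lceil j/\alpha_k\rceil}$ in direction $k$. Each cell splits into at most $2^d$ children at the next stage. For a cell $Q$ of stage $j$, let $Q^+=\X\cap\bigcup_{y\in Q}B(y,\eta_j)$.

A box has \emph{scale} $\eta$ if its $k$th side lies between $\eta^{1/\alpha_k}/2$ and $3\eta^{1/\alpha_k}$ for each $k$. Place a product grid on such a box, with $\ell_k+1$ equispaced nodes in direction $k$. A \emph{fit} takes repeated observations at each node and interpolates the averages by a polynomial $P$ of degree at most $\ell_k$ in $x_k$. It is \emph{accurate} if every average is within $\eta$ of its mean. This happens with probability at least $1-p$ when $C\eta^{-2}\log(2/p)$ observations are used, and we call $p$ the error probability of the fit.

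By Lemma \ref{lem:interp} there is a constant $K_0\ge1$ such that, for $f\in\HH(L)$ and an accurate fit on a box $U$ of scale $\eta$,
\begin{equation}\label{eq:fit}
|P-f|\le K_0\eta\text{ on }U,\quad\text{and $\pm(P-f)$ are $(\eta,K_0)$-capped on $U$ at every point of $U$.}
\end{equation}
All fits and averages below use fresh observations. Let $p_0=2^{-d-7}$.

\medskip\noindent\textbf{Verification.} The inputs are a closed set $A$, a point $z$ called the anchor, and an error probability $\delta$. At stage $0$ the cube is active, provided that $A\neq\emptyset$. At stage $j$ put $p_j=p_0\delta/(j+1)^2$, and treat each active cell $Q$ as follows.
\begin{enumerate}
\item Let $Q=Q_j\subset\dots\subset Q_0=\X$ be its ancestors. For each $i\le j$, compute a fit $P_i$ on $Q_i^+$ at scale $\eta_i$, with error probability $p_j2^{i-j-2}$.
\item Compute an average $\bar Y$ at $z$ that is within $\eta_j$ of $f(z)$ with probability at least $1-p_j/2$.
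\item Keep $Q$ if some $y\in Q\cap A$ satisfies $P_j(y)\ge\bar Y-(K_0+1)\eta_j$ and, for every $i\le j$, $P_i$ is $(\eta_i,K_0)$-capped at $y$ on $Q_i^+$.
\end{enumerate}
The children of kept cells that meet $A$ are active at the next stage. Verification \emph{finishes} when no cell is active. One cell costs at most $C4^j\log(1/p_j)$ observations, and all its estimates are accurate with probability at least $1-p_j$.

\medskip\noindent\textbf{Search.} The input is a sampling budget. At stage $0$ the cube is active. At stage $j$ put $p_j=p_0/(j+1)^2$, and give each estimate below the error probability $p_j$.
\begin{enumerate}
\item For each active cell $Q$, compute a fit $P_Q$ on $Q^+$ at scale $\eta_j$, and let $x_Q$ maximize $P_Q$ over $Q$.
\item By median elimination (Lemma \ref{lem:ME}), select $x^\circ$ among the $x_Q$ with $f(x^\circ)\ge\max_Qf(x_Q)-\eta_j$.
\item Compute a fit $P$ on $\X\cap B(x^\circ,\eta_j)$. Let $z_j$ maximize $P(x)-K_1\eta_j\|t_{\eta_j}(x,x^\circ)\|^2$ over this box, where $K_1=4(4K_0+1)$.
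\item Keep $Q$ if $P_Q(x_Q)\ge P(x^\circ)-2K_0\eta_j$, and make the children of kept cells active.
\end{enumerate}
When the budget or the active cells run out, return the last $z_j$ computed, or an arbitrary point if there is none.

\begin{proposition}\label{prop:search}
Let $f\in\HH(L)$ and $0<\eta\le1$. For every budget of at least $CS_f(\eta)\Lambda(\eta)$, the search returns a point $z$ with $\Delta_f(z)<\eta$ with probability at least $0.9$.
\end{proposition}

\noindent\textbf{The combined procedure.} We use a list of search rules. Rule $1$ is the search above. The others are the same search tuned to smoothness $(\beta,\dots,\beta)$ and radius $L'$, as $(\beta,L')$ runs through the pairs of positive integers with $\beta\ge\max_k\alpha_k$. In round $r=1,2,\dots$, and for each $i\le r$, run rule $i$ with budget $\lfloor2^r/i^2\rfloor$. Then run verification from the anchor it returns, with error probability $\delta/(4r^2i^2)$, and abandon it after $\lfloor2^r/i^2\rfloor$ observations. Stop as soon as a verification finishes.

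\begin{remark}
Validity depends only on verification. Any other rule may therefore be added to the list, for instance the mode of the posterior mean under the spline prior of \cite{YG}. The reported region is then honest over $\HH(L)$ whatever the prior, and Lemma \ref{lem:comb} shows how a good rule shortens the experiment.
\end{remark}

\section{Main results for the location of the mode}\label{sec:main}
\subsection{Excluding a given set}
Let $A\subset\X$ be closed and nonempty. A \emph{level $\delta$ test for $A$} is a procedure such that $P_g(T<\infty)\le\delta$ for every $g\in\HH(L)$ with a maximizer in $A$. Stopping means declaring that the mode lies outside $A$.

\begin{theorem}\label{th:test}
Let $f\in\HH(L)$ have no maximizer in $A$. Write $\eta=\eta_f(A)$, $V=V_f(A)$ and $S=S_f(\eta)$.
\begin{enumerate}
\item[{\rm(i)}] If $[f]<L$, every level $\delta$ test for $A$ satisfies $\E_fT\ge cV\log(1/\delta)$.
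\item[{\rm(ii)}] If $[f]<L$ and $\eta<1$, then for every level $\delta$ test for $A$ there is $g\in\HH(L)$ with
\[
V_g(A)\le CV,\qquad S_g(\eta_g(A))\le CS,\qquad \E_gT\ge cS.
\]
\item[{\rm(iii)}] The combined procedure is a level $\delta$ test for $A$, and
\[
\E_fT\le C\{(1+V)\log(1/\delta)+S\Lambda(\eta)\}.
\]
\item[{\rm(iv)}] Suppose in addition that $\beta\ge\max_k\alpha_k$ and $L'$ are integers, and that $f$ has seminorm at most $L'$ for smoothness $(\beta,\dots,\beta)$. Then the same procedure satisfies
\[
\E_fT\le C_{\beta,L'}\{(1+V)\log(1/\delta)+(1+V)^{1+d/(2\beta)}\Lambda(\eta)\}.
\]
\end{enumerate}
\end{theorem}

The constants do not depend on $A$ or on the shape of $f$. Assume $[f]<L$ and $\eta<1$, and let $\mathcal N$ be the set of $g\in\HH(L)$ whose two costs are at most $CV$ and $CS$. Assertions (i)--(iii) give
\begin{equation}\label{eq:minimax}
V\log(1/\delta)+S\ \lesssim\ \inf_{\text{tests}}\ \sup_{g\in\mathcal N}\E_gT\ \lesssim\ V\log(1/\delta)+S\log\log(16+S).
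\end{equation}
They also show that $V$ is, up to constants, the optimal coefficient of $\log(1/\delta)$ at $f$ itself. For a fixed $f\in C^\infty$ and fixed $\delta$, assertion (iv) gives $\E_fT\le V^{1+o(1)}$ as $V\to\infty$, uniformly in $A$. At such a function the procedure nearly matches a test designed with knowledge of $f$. Example \ref{ex:plateau} shows that no test does so at all functions, and Proposition \ref{prop:lil} shows that the iterated logarithm is needed.

\subsection{Confidence regions for the mode}
Let $N$ be any seminorm on $\mathbb R^d$. Taking $N(x)=|x_k|$ gives inference on one coordinate of the mode, and other choices give balls, boxes or ellipsoids. A procedure with output $\hat\mu$ is \emph{$(\epsilon,\delta)$-honest} if, for every $g\in\HH(L)$,
\[
P_g\bigl(T<\infty\text{ and }N(\hat\mu-y)\ge\epsilon\text{ for some maximizer $y$ of $g$}\bigr)\le\delta.
\]
We modify the combined procedure by verifying the set $\{y\in\X:N(y-z)\ge\epsilon\}$ from the anchor $z$, and reporting $\hat\mu=z$ when verification finishes.

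\begin{theorem}\label{th:est}
Let $f\in\HH(L)$, let $\mu$ be a maximizer, and put $A_s=\{y\in\X:N(y-\mu)\ge s\}$.
\begin{enumerate}
\item[{\rm(i)}] If $[f]<L$, every $(\epsilon,\delta)$-honest procedure satisfies $\E_fT\ge cV_f(A_{2\epsilon})\log(1/\delta)$.
\item[{\rm(ii)}] The modified procedure is $(\epsilon,\delta)$-honest. If $A_{\epsilon/2}$ contains no maximizer of $f$, it obeys the bounds {\rm(iii)} and {\rm(iv)} of Theorem \ref{th:test} with $A=A_{\epsilon/2}$.
\end{enumerate}
The constants do not depend on $N$ or $\epsilon$.
\end{theorem}

The lower bound applies in particular to every Bayesian credible region of this form that has uniform frequentist coverage over $\HH(L)$.

\section{Optimization error and accelerated rates}\label{sec:opt}
Let $0<\epsilon\le1$. Call a procedure \emph{$(\epsilon,\delta)$-optimizing} if $P_g(T<\infty,\ G_g(\hat\mu)\ge\epsilon)\le\delta$ for all $g\in\HH(L)$. The function
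\[
w_\eta(x,y)=\eta\min\{1,\|t_\eta(x,y)\|\}
\]
is the order of the error in estimating $f(x)-f(y)$ from fits of scale $\eta$. Fix a maximizer $\mu$ of $f$ and let
\[
\eta^*=\min\bigl\{1,\ \inf\{\eta>0:\ G_f(y)+\epsilon\le w_\eta(y,\mu)\text{ for some }y\in\X\}\bigr\}.
\]

\begin{theorem}\label{th:opt}
If $f\in\HH(L)$, $[f]<L$ and $\eta^*<1$, every $(\epsilon,\delta)$-optimizing procedure satisfies
\[
\E_fT\ge cS_f(\eta^*)\log(1/\delta).
\]
There is an $(\epsilon,\delta)$-optimizing procedure such that, for every $f\in\HH(L)$,
\[
\E_fT\le CS_f(\eta^*)\{\log(1/\delta)+\Lambda(\eta^*)\}.
\]
\end{theorem}

Always $\eta^*\ge\epsilon$. If the set $\{G_f\le\epsilon\}$ has $\rho$-diameter of order at least $\epsilon$, then $\eta^*\asymp\epsilon$, and $S_f(\epsilon)$ is the counterpart of the Lipschitz integral in \cite{MG,Zhao}. At a sharp peak $\eta^*$ can be much larger than $\epsilon$, and fewer than $\epsilon^{-2}$ observations suffice. The theorem thus covers in one formula the regime of \cite{WBS} and that of \cite{PT}, with no condition on level sets.

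\section{Examples}\label{sec:ex}
In this section $[f]<L$, constants may depend on the functions described, and $\epsilon$ and $\gamma$ are small. A sample size $\epsilon^{-a}$ corresponds to the rate $n^{-1/a}$.

\begin{example}[Nonsingular Hessian]
Let $f$ have a unique interior maximizer $\mu$, and be twice continuously differentiable near $\mu$ with negative definite Hessian. Then $G_f(y)\gtrsim\|y-\mu\|^2\ge\rho(y,\mu)$, so $S_f(\eta)\asymp\eta^{-2}$. Near $\mu$ we have $\|\nabla f(y)\|\asymp\|y-\mu\|$, and \eqref{eq:concave} holds up to constants by (F2) of Section \ref{sec:proofs}. For the Euclidean norm this gives $\eta_f(A_\epsilon)\asymp\epsilon^{\ua/(\ua-1)}$, attained where the gradient points along the least smooth direction. Both costs are therefore of order $\epsilon^{-2\ua/(\ua-1)}$.

This is the rate $n^{-(\ua-1)/(2\ua)}$ of \cite{YG}. Up to an iterated logarithm, it is attained by a region that is honest without their shape assumptions, and no honest region improves on it at any such $f$. Similarly $\eta^*\asymp\epsilon^{\ua/(2\ua-2)}$, which gives the optimization rate $n^{-(\ua-1)/\ua}$ of \cite{PT}.
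\end{example}

\begin{example}[Degenerate maxima]
Let $f(x)=-\sum_l(x_l-\mu_l)^{\kappa_l}$, with positive even integers $\kappa_l$ and $\mu$ interior. Put
\[
\theta_l=\min\Bigl\{\kappa_l,\frac{\alpha_l(\kappa_l-1)}{\alpha_l-1}\Bigr\},\qquad
\zeta=\sum_l\Bigl(\frac1{\alpha_l}-\frac1{\kappa_l}\Bigr)_+.
\]
By \eqref{eq:concave}, $\Delta_f(y)\asymp\max_l|y_l-\mu_l|^{\theta_l}$. For $N(x)=|x_k|$ it follows that $\eta=\eta_f(A_\epsilon)\asymp\epsilon^{\theta_k}$. The set $\{G_f\le\eta_j\}$ meets of order $\eta_j^{-\zeta}$ cells of stage $j$, so $S_f(\eta)\asymp\eta^{-2-\zeta}$ by Lemma \ref{lem:I}(d). The box
\[
\{y:\ \epsilon\le y_k-\mu_k\le2\epsilon,\ \ |y_l-\mu_l|\le\eta^{1/\theta_l}\text{ for }l\ne k\}
\]
has $\Delta_f\lesssim\eta$ and meets of order $\eta^{-\zeta}$ cells of scale $\eta$. Hence $V_f(A_\epsilon)$ has the same order as $S_f(\eta)$. Up to an iterated logarithm, the optimal rate for the $k$th coordinate of the mode is
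\[
n^{-1/\{\theta_k(2+\zeta)\}}.
\]
Sequential sampling removes the effect of direction $l$ exactly when $\kappa_l\le\alpha_l$. A flatter direction slows the estimation of every coordinate.
\end{example}

For the last two examples, let $f_0\in C^\infty$ have $[f_0]<L$. Suppose that it has a maximizer $\mu'\in A$ with $G_{f_0}(y)\gtrsim\|y-\mu'\|^2$ on $A$. Let $\phi\in C^\infty$ take values in $[0,1]$, vanish on $A$, and equal $1$ at some other maximizer of $f_0$. Put $f_\gamma=f_0+\gamma\phi$. On $A$ we have $G_{f_\gamma}=\gamma+G_{f_0}$, and $\Delta_{f_\gamma}(\mu')\lesssim\gamma$ by Lemma \ref{lem:stab}. Therefore
\[
\eta_{f_\gamma}(A)\asymp\gamma,\qquad V_{f_\gamma}(A)\asymp\gamma^{-2}.
\]

\begin{example}[No test is optimal everywhere]\label{ex:plateau}
Suppose that $f_0$ is maximal and $\phi=1$ on some open set. Then $S_{f_\gamma}(\gamma)\asymp\gamma^{-2-\omega}$. By Theorem \ref{th:test}(ii), every test needs of order $\gamma^{-2-\omega}$ observations at some $g$ with $V_g(A)\lesssim\gamma^{-2}$. Now take the combined procedure with rule $1$ replaced by the constant rule that returns a maximizer of this $g$. It has level $\delta$, and by Lemmas \ref{lem:ver} and \ref{lem:comb} it needs only $O(\gamma^{-2}\Lambda(\gamma))$ observations at $g$, for fixed $\delta$. Every test thus loses a power of the sample size at some function.
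\end{example}

If instead $f_0$ has exactly two maximizers, with quadratic decay at both, then $V$ and $S$ are both of order $\gamma^{-2}$. The next result shows that $\Lambda$ cannot be dropped from Theorem \ref{th:test}(iii).

\begin{proposition}\label{prop:lil}
Every level $\delta$ test for $A$ satisfies
\[
\limsup_{\gamma\downarrow0}\frac{\gamma^2\,\E_{f_\gamma}T}{\log\log(1/\gamma)}\ge\frac14 .
\]
\end{proposition}

\section{Conclusion and future works}\label{sec:con}
The cost of excluding a set is given by \eqref{eq:minimax} for every set and for functions of every shape. The rates of \cite{PT,BGZ,YG} arise when both integrals reduce to their smallest possible order $\eta^{-2}$.

Some questions remain. We assume $\alpha_k>2$, which is what makes the perturbation in Lemma \ref{lem:bump} arbitrarily small in seminorm. Rougher classes would need a different argument. Theorem \ref{th:est} compares the radii $2\epsilon$ and $\epsilon/2$, and we have proved the necessity of the search term only for a given set $A$. Our procedure uses a random number of observations and many stages, and its constants are not meant for practice. It would be interesting to know whether a single posterior distribution, with a design chosen from it, attains the same bounds.

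\section{Proofs}\label{sec:proofs}
Fix $\chi\in C^\infty(\mathbb R^d)$ with $0\le\chi\le1$, $\chi(s)=1$ for $\|s\|\le1/2$ and $\chi(s)=0$ for $\|s\|\ge1$. We use three elementary facts.
\begin{enumerate}
\item[(F1)] If $f$ is $(\eta,K)$-capped at $y$ on $U$ and $\lambda\ge1$, then it is $(\lambda\eta,K\lambda^{2/\ua-1})$-capped at $y$ on $U$. This follows by substituting $(t_\eta)_k=\lambda^{1/\alpha_k}(t_{\lambda\eta})_k$.
\item[(F2)] Suppose that $G_f(y)\le K\eta$ and that $f$ is $(\eta,K)$-capped at $y$ on $\{x\in\X:\|t_\eta(x,y)\|\le1/2\}$. Then it is $(\eta,(4+2\sqrt d)K)$-capped at $y$ on $\X$, because $K-v^Tt\le(4+2\sqrt d)K\|t\|^2$ when $\|t\|>1/2$. By (F1), $\Delta_f(y)\le C_K\eta$.
\item[(F3)] If $R\ge1$ and $\psi$ is smooth with bounded derivatives, then $[\eta\psi(t_\eta(\cdot,y)/R)]\le C_\psi R^{-\ua}$ for all $\eta>0$.
\end{enumerate}

\begin{lemma}\label{lem:bump}
For every $\lambda>0$ there is $K\ge1$ with the following property. If $\eta>\Delta_f(y)$, there is a smooth $u$ that vanishes outside $B(y,K\eta)$ and satisfies $0\le u\le K\eta$ and $[u]\le\lambda$, such that $y$ is the unique maximizer of $f+u$.
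\end{lemma}

\begin{proof}
Write $t=t_\eta(x,y)$. By (F1), $G_f(y)<\eta$ and there is $v\in[-1,1]^d$ with $f(x)-f(y)<\eta(v^Tt+\|t\|^2)$ for all $x\ne y$. For $R\ge2(\sqrt d+1)$ put
\[
u(x)=\eta\,\chi(t/R)\,\{2R^2-v^Tt-\|t\|^2\}.
\]
Then $0\le u\le3R^2\eta$. If $\|t\|\le R/2$, we have $u(y)-u(x)=\eta(v^Tt+\|t\|^2)$. If $\|t\|>R/2$, then $v^Tt+\|t\|^2\ge1$, and so $u(y)-u(x)\ge\eta>G_f(y)$. In both cases $(f+u)(x)<(f+u)(y)$ for $x\ne y$.

Finally $u=R^2\eta\,\psi(t/R)$ with $\psi(s)=\chi(s)(2-v^Ts/R-\|s\|^2)$, whose derivatives are bounded uniformly in $v$ and $R$. By (F3), $[u]\le CR^{2-\ua}$. Since $\ua>2$, this is at most $\lambda$ for large $R$.
\end{proof}

\begin{lemma}\label{lem:stab}
If $f,g\in\HH(L)$, $0<\eta\le1$ and $\|f-g\|_\infty\le K\eta$, then $\Delta_f\le C_K(\Delta_g+\eta)$ on $\X$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:interp}(b) to $f-g$ on $\X\cap B(y,\eta)$, and then (F2). This shows that $f-g$ is $(\eta,C_K)$-capped at $y$ on $\X$. Let $\eta'>\max\{\eta,\Delta_g(y)\}$. By (F1), $f-g$ is $(\eta',C_K)$-capped and $g$ is $(\eta',1)$-capped at $y$. So $f$ is $(\eta',C_K+1)$-capped at $y$. Also $G_f(y)\le(1+2K)\eta'$. Apply (F1) once more.
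\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dist}]
Lemma \ref{lem:bump} with $\lambda=L-[f]$ shows that the infimum is at most $K\Delta_f(y)$. If $g$ is maximized at $y$ and $\|g-f\|_\infty\le1$, Lemma \ref{lem:stab} gives $\Delta_f(y)\le C\|g-f\|_\infty$. If $\|g-f\|_\infty>1$, this inequality is trivial.
\end{proof}

For a procedure with $\E_fT<\infty$, let $\nu(U)$ be the expected number of design points in $U$ under $f$, so that $\nu(\X)=\E_fT$. The divergence between the laws of the stopped experiment under $f$ and $g$ is $\frac12\int(f-g)^2d\nu$. Hence, for an event $E\subset\{T<\infty\}$ determined at time $T$,
\begin{equation}\label{eq:kl}
\mathrm{kl}\bigl(P_f(E),P_g(E)\bigr)\le\tfrac12\int(f-g)^2\,d\nu,
\end{equation}
where $\mathrm{kl}$ is the divergence between Bernoulli laws; compare \cite[Lemma 1]{KCG}. If $P_f(E)\ge1/2$ and $P_g(E)\le\delta\le1/4$, the left side is at least $c\log(1/\delta)$.

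\begin{proof}[Proof of Theorems \ref{th:test}(i) and \ref{th:est}(i)]
We may assume that $\E_fT<\infty$. For a test, let $E=\{T<\infty\}$. For an honest procedure, let $E=\{T<\infty,\ N(\hat\mu-\mu)<\epsilon\}$ and $A=A_{2\epsilon}$. In both cases $P_f(E)\ge1/2$, while $P_g(E)\le\delta$ for each $g\in\HH(L)$ with a maximizer in $A$.

For $y\in A$ and $\eta>\Delta_f(y)$, take $g=f+u$ from Lemma \ref{lem:bump} with $\lambda=L-[f]$. Then \eqref{eq:kl} gives
\[
\nu\bigl(B(y,K\eta)\bigr)\ge c\eta^{-2}\log(1/\delta).
\]
Since $\nu$ is finite, this forces $\inf_A\Delta_f>0$. Take $\eta=2\Delta_f(y)$ and sum over the disjoint boxes provided by Lemma \ref{lem:I}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:test}(ii)]
We first raise a point of $A$ to the top, and then hide a higher bump elsewhere. Let $\lambda=(L-[f])/2$. Choose $y_0\in A$ with $\Delta_f(y_0)<2\eta$. Lemma \ref{lem:bump} gives $u_0$ with $0\le u_0\le K_2\eta$ and $[u_0]\le\lambda$, such that $g_0=f+u_0$ is maximized at $y_0$.

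Put $b(y)=\eta+G_f(y)$ and $K_3=K_2+2$. For $y$ with $b(y)\le1$ define
\[
g_y=g_0+K_3b(y)\,\chi\bigl(t_{b(y)}(\cdot,y)/R\bigr).
\]
By (F3), $g_y\in\HH(L)$ for a large constant $R$. The added bump vanishes outside a box $B_y=B(y,K_4b(y))$. We have $g_y(y)\ge\max f+(K_2+1)b(y)$, and $g_y\le f+K_2b(y)$ outside $B_y$. Together with Lemma \ref{lem:stab}, this gives
\begin{equation}\label{eq:needle}
G_{g_y}\ge G_f+b(y)\ \text{ outside }B_y,\qquad \Delta_f\le C_2\{\Delta_{g_y}+b(y)\}\ \text{ on }\X.
\end{equation}
Call $y$ \emph{exposed} if $b(y)\le1$ and $\Delta_f\ge2C_2b(y)$ on $A\cap B_y$.

\emph{Step 1: for exposed $y$, the costs of $g_y$ are no larger in order than those of $f$.} We have $\Delta_{g_y}\ge b(y)$ on $A$. This follows from the first inequality of \eqref{eq:needle} outside $B_y$, and from the second inside $B_y$. Hence $\Delta_f\le2C_2\Delta_{g_y}$ on $A$, so $V_{g_y}(A)\le CV$. Also $\eta_{g_y}(A)\ge b(y)\ge\eta$. In $S_{g_y}(\eta_{g_y}(A))$, the points outside $B_y$ therefore contribute at most $S$. By Lemma \ref{lem:I}(a,b), those in $B_y$ contribute at most $Cb(y)^{-2}\le C\eta^{-2}\le CS$.

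\emph{Step 2: the other points are accounted for by $V$.} Points with $b(y)>1$ contribute at most $1$ to $S=I(\X,b)$, and $V\ge c$ because $\eta<1$. For any other point $y$ that is not exposed, some $x\in A$ has $\Delta_f(x)+\rho(x,y)\le Cb(y)$. If $\mathcal E$ is the set of exposed points, Lemma \ref{lem:I}(a) gives
\[
S\le I(\mathcal E,b)+C_3V.
\]
If $S\le2C_3V$, take $g=f$ and use assertion (i). Otherwise Lemma \ref{lem:I}(c) provides exposed points $y_i$ with disjoint boxes $B_{y_i}$ and $W:=\sum_ib(y_i)^{-2}\ge cS$.

\emph{Step 3: some bump is missed.} Let $n=\lfloor W/(4K_3^2)\rfloor$. Let $m_i$ be the expected number, under $g_0$, of the first $\min(T,n)$ design points that fall in $B_{y_i}$. Since $\sum_im_i\le n$, some $i$ has $m_ib(y_i)^2\le n/W$. For $g=g_{y_i}$, the divergence between $P_{g_0}$ and $P_g$ up to time $\min(T,n)$ is at most $K_3^2b(y_i)^2m_i/2\le1/8$. As $g_0$ is maximized in $A$, Pinsker's inequality gives $P_g(T\le n)\le\delta+1/4\le1/2$. Hence $\E_gT\ge(n+1)/2\ge cS$.
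\end{proof}

The upper bounds rest on a branching estimate. Let $c_j=4^j\log(1/p_j)$, with either choice of $p_j$ in Section \ref{sec:proc}, so that $c_{j+1}\le8c_j$. Suppose that nonnegative numbers satisfy $a_0\le1$ and $a_{j+1}\le2^d(n_j+p_0a_j)$. Multiply by $c_{j+1}$, sum, and use $2^{d+3}p_0\le1/2$. For every $J$ this gives
\begin{equation}\label{eq:branch}
\sum_{j\le J}c_ja_j\le2c_0+2^{d+4}\sum_{j<J}c_jn_j.
\end{equation}

\begin{lemma}\label{lem:ver}
Let $f\in\HH(L)$.
\begin{enumerate}
\item[{\rm(a)}] If $A$ contains a maximizer of $f$, verification finishes with probability at most $\delta$, whatever the anchor.
\item[{\rm(b)}] There is a constant $\theta\in(0,1)$ with the following property. If $A\subset A'$, $\eta=\eta_f(A')>0$ and $G_f(z)\le\theta\eta$, then the expected cost of verifying $A$ from $z$ is at most $C\{1+V_f(A')\}\{\log(1/\delta)+\Lambda(\eta)\}$.
\end{enumerate}
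\end{lemma}

\begin{proof}
(a) Fix a maximizer $y\in A$ and a nested chain of cells containing it. Suppose that the estimates for the cell of stage $j$ are accurate. Then $P_j(y)\ge f(z)-K_0\eta_j\ge\bar Y-(K_0+1)\eta_j$. Also $P_i(x)-P_i(y)\le(P_i-f)(x)-(P_i-f)(y)$, so $P_i$ is capped as required by \eqref{eq:fit}. The cell is therefore kept. The chain breaks with probability at most $\sum_jp_j\le\delta$.

(b) Suppose that a cell of stage $j$ with accurate estimates is kept on account of $y$. Then $G_f(y)\le G_f(z)+(2K_0+2)\eta_j$. Let $i\le j$ be the largest index with $\eta_i\ge G_f(z)$, which exists because $G_f(z)\le1$. Then $G_f(y)\le(2K_0+3)\eta_i$. By \eqref{eq:fit}, $f$ is $(\eta_i,2K_0)$-capped at $y$ on $Q_i^+$. Since $\eta_i\le\max\{\eta_j,2G_f(z)\}$, fact (F2) gives
\[
\Delta_f(y)\le C_1\{\eta_j+G_f(z)\}
\]
for a constant $C_1\ge1$. Take $\theta=1/(2C_1)$. As $\Delta_f(y)\ge\eta$, it follows that $\Delta_f(y)\le2C_1\eta_j$.

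Let $n_j$ count the cells of stage $j$ that meet $\{y\in A':\Delta_f(y)\le2C_1\eta_j\}$. Any other active cell is kept with conditional probability at most $p_0$. So the expected numbers $a_j$ of active cells satisfy \eqref{eq:branch}. Now $n_j=0$ unless $j\le\log_2(2C_1/\eta)$, and in that range $\log(1/p_j)\lesssim\log(1/\delta)+\Lambda(\eta)$. Lemma \ref{lem:I}(d) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:search}]
Fix a maximizer $\mu$ and a nested chain of cells containing it, and let the search run without a budget. Let $E_j$ be the event that, at all stages up to $j$, the fit in the cell of the chain is accurate, median elimination succeeds and the fit in step 3 is accurate.

On $E_j$ the cell $Q$ of the chain satisfies $P_Q(x_Q)\ge\max f-K_0\eta_j\ge P(x^\circ)-2K_0\eta_j$, so it is kept. Thus $E=\bigcap_jE_j$ has probability at least $1-3\sum_jp_j\ge0.95$. Moreover, on $E_j$,
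\[
G_f(x^\circ)\le(2K_0+1)\eta_j.
\]

We next bound $\Delta_f(z_j)$ on $E_j$. Let $s=t_{\eta_j}(z_j,x^\circ)$. Comparing $z_j$ with $x^\circ$ in step 3 gives
\[
K_1\eta_j\|s\|^2\le P(z_j)-P(x^\circ)\le(4K_0+1)\eta_j .
\]
So $\|s\|\le1/2$ and $G_f(z_j)\le(4K_0+1)\eta_j$. For $x$ in the box of step 3 and $t=t_{\eta_j}(x,z_j)$, the maximizing property of $z_j$ reads
\[
P(x)\le P(z_j)+K_1\eta_j(2s^Tt+\|t\|^2).
\]
That box contains every $x\in\X$ with $\|t\|\le1/2$. By \eqref{eq:fit} and (F2), $\Delta_f(z_j)\le C_4\eta_j$ for a constant $C_4\ge1$.

Let $J$ be the first stage with $C_4\eta_J<\eta$. On $E_j$, a kept cell whose fit is accurate has $G_f(x_Q)\le(6K_0+1)\eta_j$. For $j\le J$ such a cell meets $\{\eta+G_f\le C\eta_j\}$. Let $n_j$ count the cells of stage $j$ that meet this set, and let $a_j$ be the expected number of active cells on the event $E_{j-1}$, with $a_0=1$. Then \eqref{eq:branch} applies.

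Stage $j$ costs at most $Cc_j$ observations per active cell. By Lemma \ref{lem:I}(d), the cost through stage $J$ has expectation at most $CS_f(\eta)\Lambda(\eta)$ on $E$. By Markov's inequality, with probability at least $0.9$ the event $E$ occurs and stage $J$ is completed within $20$ times this bound. The output is then some $z_j$ with $j\ge J$.
\end{proof}

\begin{lemma}\label{lem:comb}
Let $0<\eta\le1$ and $1\le n_*,W\le K\eta^{-K}$. Suppose that, for every budget of at least $n_*$, rule $i$ returns a point of a set $Z$ with probability at least $0.9$. Suppose also that verification from any anchor in $Z$, with error probability $\delta'$, has expected cost at most $W\{\log(1/\delta')+\Lambda(\eta)\}$. Then the combined procedure satisfies
\[
\E_fT\le C_{i,K}\bigl[n_*+W\{\log(1/\delta)+\Lambda(\eta)\}\bigr].
\]
\end{lemma}

\begin{proof}
Write $H$ for the quantity in square brackets. By Markov's inequality, round $r\ge i$ ends the experiment with conditional probability at least $0.8$ as soon as $2^r\ge C_i(H+W\log r)$. This holds for all $r\ge r_0$, for some $r_0$ with
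\[
2^{r_0}\le C_i'\{H+W\log\log(16+H)\}\le C_{i,K}H.
\]
The last step uses the polynomial bound on $n_*$ and $W$. Round $r$ takes at most $2^{r+2}$ observations. Hence $\E_fT\le2^{r_0+3}+\sum_{m\ge1}2^{r_0+m+2}(0.2)^m\le C2^{r_0}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:test}(iii), (iv) and \ref{th:est}(ii)]
A wrong conclusion requires some verification to finish although its set contains a maximizer. By Lemma \ref{lem:ver}(a), this has probability at most $\sum_{r,i}\delta/(4r^2i^2)\le\delta$.

Let $A'=A$ for the test and $A'=A_{\epsilon/2}$ for the confidence region. Put $\eta=\eta_f(A')$ and $Z=\{z:\Delta_f(z)\le\theta\eta\}$. In the second case a point $z\in Z$ lies outside $A'$. So $N(z-\mu)<\epsilon/2$, and the set verified from $z$ is contained in $A'$. In both cases Lemma \ref{lem:ver}(b) allows $W=C\{1+V_f(A')\}$ in Lemma \ref{lem:comb}.

For rule $1$, Proposition \ref{prop:search} allows $n_*=CS_f(\eta)\Lambda(\eta)$, because $S_f(\theta\eta)\le\theta^{-2-\omega}S_f(\eta)$. With \eqref{eq:order}, this proves (iii).

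For (iv), note that being $(\eta',1)$-capped at $y$ means
\[
f(x)\le f(y)+\sum_kv_k\eta'^{\,1-1/\alpha_k}(x_k-y_k)+\sum_k\eta'^{\,1-2/\alpha_k}(x_k-y_k)^2,\qquad |v_k|\le1.
\]
When $\eta'\le1$, this condition becomes stronger if each $\alpha_k$ is replaced by $\beta\ge\alpha_k$. A point whose effective gap for smoothness $\beta$ is below $\theta\eta$ therefore lies in $Z$. Proposition \ref{prop:search}, applied to the rule tuned to $(\beta,L')$, allows $n_*=C_{\beta,L'}\eta^{-2-d/\beta}\Lambda(\eta)$. Finally $\eta^{-2}\lesssim1+V_f(A')$ by \eqref{eq:order}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:opt}]
Write $G=G_f$. The function $w_\eta$ is a metric, it is continuous and increasing in $\eta$, and $w_{\lambda\eta}\le\lambda^{1/2}w_\eta$ for $\lambda\le1$.

\emph{Lower bound.} Assume that $\E_fT<\infty$. Suppose that $u$ is continuous, $[u]\le L-[f]$ and
\begin{equation}\label{eq:two}
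u(y)-u(\mu)>G(y)+2\epsilon\quad\text{for some }y.
\end{equation}
No point $x$ has gap below $\epsilon$ for both $f+u$ and $f-u$. Otherwise
\[
2f(x)>(f+u)(y)+(f-u)(\mu)-2\epsilon>2\max f.
\]
So, for one of these two functions, the output is wrong with $P_f$-probability at least $1/2$. By \eqref{eq:kl}, $\int u^2d\nu\ge c\log(1/\delta)$. We use two choices of $u$.

First let $\eta=2\eta^*$ and take $y$ with $G(y)+\epsilon\le w_\eta(y,\mu)$. Let $k$ index the coordinate of $t_\eta(y,\mu)$ that is largest in absolute value, and put
\[
u(x)=\pm3\sqrt d\,R\eta\tanh\bigl(t_\eta(x,\mu)_k/R\bigr),
\]
with the sign that makes $u(y)$ positive. For $R\ge1$ and $s\ge0$ we have $R\tanh(s/R)\ge\tanh(1)\min(1,s)$. Hence $u(y)-u(\mu)>2w_\eta(y,\mu)$, and \eqref{eq:two} holds. By (F3), $[u]\le L-[f]$ for a large constant $R$. Since $|u|\le C\eta^*$, we obtain $\E_fT\ge c(\eta^*)^{-2}\log(1/\delta)$.

Next let $b=\eta^*+G$ and $u=3b(y)\chi(t_{b(y)}(\cdot,y)/R)$, with $R$ again large. This function vanishes outside a box $B(y,Kb(y))$. Let $U$ be the set of $y$ whose box does not contain $\mu$. For $y\in U$, \eqref{eq:two} holds because $\eta^*\ge\epsilon$. Lemma \ref{lem:I}(c) then gives $\E_fT\ge cI(U,b)\log(1/\delta)$. By Lemma \ref{lem:I}(a,b), $S_f(\eta^*)\le I(U,b)+C(\eta^*)^{-2}$. The two bounds together prove the claim.

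\emph{Upper bound.} We use the combined procedure with a different verification, and report the anchor $z$. For an active cell $Q$ of stage $j$, compute a fit $P$ on $Q^+$ and an average $\bar Y$ at $z$, each with accuracy $\eta_j$ and error probability $p_j/2$. Put $D(y)=P(y)-P(z)$ if $z\in Q^+$, and $D(y)=P(y)-\bar Y$ otherwise. If both estimates are accurate, \eqref{eq:fit} gives a constant $K'$ with
\[
|D(y)-\{f(y)-f(z)\}|\le K'w_{\eta_j}(y,z),\qquad y\in Q.
\]
Keep $Q$, and make its children active, if $D(y)+K'w_{\eta_j}(y,z)\ge\epsilon$ for some $y\in Q$. If $G(z)\ge\epsilon$, a cell containing $\mu$ is kept whenever its estimates are accurate. Validity follows as before.

To bound the cost, let $\theta'=\{3(1+\sqrt d)\}^{-2}$ and $Z=\{z:\Delta_f(z)<\theta'\eta^*\}$. By the definition of $\eta^*$ we have $w_{\eta^*}(y,\mu)\le G(y)+\epsilon$ for all $y$. For $z\in Z$, the cap at $z$ evaluated at $\mu$, together with $G(z)\le\theta'\eta^*$, gives
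\[
G(z)\le(1+\sqrt d)\,w_{\theta'\eta^*}(z,\mu)\le\tfrac13\{G(z)+\epsilon\}.
\]
So $G(z)\le\epsilon/2$. If a cell with accurate estimates is kept on account of $y$, it follows that
\[
G(y)+\epsilon/2\le2K'w_{\eta_j}(y,z).
\]
In particular $G(y)\le2K'\eta_j$. If $\eta_j\le\eta^*$, we also have
\[
w_{\eta_j}(y,z)\le(\eta_j/\eta^*)^{1/2}\{w_{\eta^*}(y,\mu)+w_{\eta^*}(z,\mu)\}\le5(\eta_j/\eta^*)^{1/2}\{G(y)+\epsilon/2\},
\]
which forces $\eta^*\le(10K')^2\eta_j$. In all cases the cell meets $\{\eta^*+G\le C\eta_j\}$. By \eqref{eq:branch} and Lemma \ref{lem:I}(d), we may take $W=CS_f(\eta^*)$ in Lemma \ref{lem:comb}. Proposition \ref{prop:search} allows $n_*=CS_f(\eta^*)\Lambda(\eta^*)$, and the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lil}]
Suppose that $\E_{f_\gamma}T\le a\gamma^{-2}$ for all small $\gamma$, where $a=\frac14\log\log(1/\gamma)$. The function $f_0$ has a maximizer in $A$, and $\|f_\gamma-f_0\|_\infty\le\gamma$. Pinsker's inequality therefore gives $P_{f_\gamma}(T\le\gamma^{-2}/4)\le\delta+1/4\le1/2$. By Markov's inequality, the event
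\[
F_\gamma=\{\gamma^{-2}/4<T\le4a\gamma^{-2}\}
\]
has $P_{f_\gamma}$-probability at least $1/4$. Apply \eqref{eq:kl} to $(f_\gamma,f_0)$ and use $\mathrm{kl}(p,q)\ge p\log(1/q)-\log2$. This gives $P_{f_0}(F_\gamma)\ge e^{-2a}/16$. For $\gamma=e^{-m^2}$ and large integers $m$, these events are disjoint and have $P_{f_0}$-probability at least $1/(16m)$. This is impossible, since $\sum_m1/m=\infty$.
\end{proof}

\section{Appendix}\label{sec:app}
For a box $Q$, let $\Pi_Q$ denote interpolation at the nodes described in Section \ref{sec:proc}.

\begin{lemma}\label{lem:interp}
Let $Q$ be a box of scale $\eta$, and let $e$ be continuous on $Q$ with $[e]\le K$.
\begin{enumerate}
\item[{\rm(a)}] $|e-\Pi_Qe|\le CK\eta$ on $Q$.
\item[{\rm(b)}] If also $|e|\le K\eta$ on $Q$, then for each $y\in Q$ there is $v$ with $\|v\|\le CK$ such that
\[
|e(x)-e(y)-\eta v^Tt|\le CK\eta\|t\|^2,\qquad t=t_\eta(x,y),\quad x\in Q.
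\]
\end{enumerate}
\end{lemma}

Property \eqref{eq:fit} follows: an accurate fit has $|P-f|\le C(L+1)\eta$ by (a), and $[P-f]\le L$ because $[P]=0$, so (b) applies.

\begin{proof}
(a) Let $\Pi_k$ interpolate in $x_k$ only. These operators are bounded in the supremum norm, and $|e-\Pi_ke|\le CK\eta$ by the univariate Taylor formula. Now use $\mathrm{Id}-\Pi_Q=\sum_k\Pi_1\cdots\Pi_{k-1}(\mathrm{Id}-\Pi_k)$.

(b) By rescaling we may take $\eta=K=1$. The boxes $Q_i=Q\cap B(y,2^{-i})$, $i\ge0$, are nested and have scale $2^{-i}$. Put $P_i=\Pi_{Q_i}e$, so that $|e-P_i|\le C2^{-i}$ on $Q_i$ by (a). All norms on polynomials of fixed degree are equivalent. Hence the derivatives of $P_{i+1}-P_i$ of order $r\le2$ are at most $C2^{-i(1-r/\ua)}$ on $Q_{i+1}$, and those of $P_0$ are at most $C$ on $Q_0$.

Since $\ua>2$, these bounds are summable. So the second derivatives of $P_i$ are at most $C$ on $Q_i$. Also $\nabla P_i(y)$ converges to a vector $v$ with $\|v\|\le C$ and $\|\nabla P_i(y)-v\|\le C2^{-i(1-1/\ua)}$. If $x\in Q_i\setminus Q_{i+1}$, then $s=\|x-y\|\ge2^{-(i+1)/\ua}$, and
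\[
|e(x)-e(y)-v^T(x-y)|\le C\bigl(2^{-i}+2^{-i(1-1/\ua)}s+s^2\bigr)\le Cs^2.
\]
If $x\notin Q_0$, then $s>1$ and the bound is immediate.
\end{proof}

\begin{lemma}\label{lem:I}
Fix $K\ge1$.
\begin{enumerate}
\item[{\rm(a)}] $I(A,b)$ is subadditive in $A$. If for each $y\in A$ there is $y'\in A'$ with $b'(y')+\rho(y,y')\le Kb(y)$, then $I(A,b)\le C_KI(A',b')$.
\item[{\rm(b)}] For a constant $b>0$ and $y\in\X$, $I(\{y\},b)\le Cb^{-2}$. If $b\le1$, then also $I(\{y\},b)\ge cb^{-2}$.
\item[{\rm(c)}] If $\inf_Ab>0$, there are finitely many $y_i\in A$ such that the boxes $B(y_i,Kb(y_i))$ are disjoint and $I(A,b)\le C_K\sum_ib(y_i)^{-2}$.
\item[{\rm(d)}] Let $n_j$ be the number of cells of stage $j$ that meet $\{y\in A:b(y)\le K\eta_j\}$. Then
\[
c_K\sum_{j\ge0}4^jn_j\le I(A,b)\le1+C_K\sum_{j\ge0}4^jn_j.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\rho(x,y')\le C\{\rho(x,y)+\rho(y,y')\}$. Part (b) follows because $B(y,r)$ has volume $2^dr^\omega$, of which at least $r^\omega$ lies in $\X$ when $r\le1$.

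For (c), choose points one at a time among those whose boxes miss all boxes chosen so far. Each time take a point at which $b$ is at most twice its infimum over the eligible points. The process ends because $\inf_Ab>0$. For $y\in A$, the first chosen box that meets the box of $y$ has $b(y_i)\le2b(y)$, and so $\rho(y,y_i)\le C_Kb(y)$. Apply (a) and (b).

For (d), let $h(x)=\inf_{y\in A}\{b(y)+\rho(x,y)\}$. On a counted cell $h\le(K+1)\eta_j$, and the cell has volume at least $2^{-d}\eta_j^\omega$. Thus
\[
\sum_j4^jn_j\le2^d\int_\X\sum_j\eta_j^{-2-\omega}\mathbf 1\{h\le(K+1)\eta_j\}\,dx\le C_KI(A,b).
\]
For the other inequality we may assume $b>0$, since otherwise the sum is infinite. Points with $b>1$ contribute at most $1$. Any other point has $\eta_j/2<b(y)\le\eta_j$ for some $j$ and lies in a counted cell of that stage. By (a) and (b), the points of this kind in one cell contribute at most $C4^j$.
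\end{proof}

The last lemma is the median elimination algorithm of \cite{EMM}. We recall the proof, since it is stated there for bounded responses.

\begin{lemma}\label{lem:ME}
Given $m$ points, $0<\eta\le1$ and $0<p<1$, one can use at most $Cm\eta^{-2}\log(2/p)$ observations to select a point whose value under $f$ is within $\eta$ of the largest, with probability at least $1-p$.
\end{lemma}

\begin{proof}
In round $s\ge1$, estimate each remaining value to within $\tau_s=(0.9)^s\eta/18$, with error probability $p2^{-s}/3$. Keep the better half, rounded up, and stop when one point remains. The best remaining value drops by more than $2\tau_s$ only if its own estimate fails or at least half of all the estimates fail. By Markov's inequality this has probability at most $p2^{-s}$. We have $\sum_s2\tau_s=\eta$, and the total cost is at most $C\sum_sm2^{-s}\tau_s^{-2}\log(2^s/p)\le Cm\eta^{-2}\log(2/p)$.
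\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BCG} Bachoc, F., Cesari, T. and Gerchinovitz, S. (2021). Instance-dependent bounds for zeroth-order Lipschitz optimization with error certificates. \emph{NeurIPS} 34.
\bibitem{BGZ} Belitser, E., Ghosal, S. and van Zanten, H. (2012). Optimal two-stage procedures for estimating location and size of the maximum of a multivariate regression function. \emph{Ann. Statist.} 40.
\bibitem{BP} Borwein, J. and Preiss, D. (1987). A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions. \emph{Trans. Amer. Math. Soc.} 303.
\bibitem{BBJ} Breuer, F., Bakhtiari, A. and Jamieson, K. (2026). Instance-dependent bandit convex optimization in one dimension. arXiv:2611.31608.
\bibitem{CCZ} Cai, T. T., Chen, R. and Zhu, Y. (2023). Estimation and inference for minimizer and minimum of convex functions: optimality, adaptivity and uncertainty principles. arXiv:2305.00164.
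\bibitem{Chen} Chen, H. (1988). Lower rate of convergence for locating a maximum of a function. \emph{Ann. Statist.} 16.
\bibitem{MG} de Montbrun, \'E. and Gerchinovitz, S. (2024). Certified multifidelity zeroth-order optimization. \emph{SIAM/ASA J. Uncertain. Quantif.} 12.
\bibitem{EMM} Even-Dar, E., Mannor, S. and Mansour, Y. (2006). Action elimination and stopping conditions for the multi-armed bandit and reinforcement learning problems. \emph{J. Mach. Learn. Res.} 7.
\bibitem{Fab} Fabian, V. (1967). Stochastic approximation of minima with improved asymptotic speed. \emph{Ann. Math. Statist.} 38.
\bibitem{Far} Farrell, R. H. (1964). Asymptotic behavior of expected sample size in certain one sided tests. \emph{Ann. Math. Statist.} 35.
\bibitem{Kar} Karnin, Z. (2016). Verification based solution for structured MAB problems. \emph{NeurIPS} 29.
\bibitem{KKS} Karnin, Z., Koren, T. and Somekh, O. (2013). Almost optimal exploration in multi-armed bandits. \emph{ICML}.
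\bibitem{KCG} Kaufmann, E., Capp\'e, O. and Garivier, A. (2016). On the complexity of best-arm identification in multi-armed bandit models. \emph{J. Mach. Learn. Res.} 17.
\bibitem{KW} Kiefer, J. and Wolfowitz, J. (1952). Stochastic estimation of the maximum of a regression function. \emph{Ann. Math. Statist.} 23.
\bibitem{Min} Minsker, S. (2013). Estimation of extreme values and associated level sets of a regression function via selective sampling. \emph{COLT}.
\bibitem{PT} Polyak, B. T. and Tsybakov, A. B. (1990). Optimal order of accuracy of search algorithms in stochastic optimization. \emph{Probl. Inf. Transm.} 26.
\bibitem{SJR} Simchowitz, M., Jamieson, K. and Recht, B. (2017). The simulator: understanding adaptive sampling in the moderate-confidence regime. \emph{COLT}.
\bibitem{WBS} Wang, Y., Balakrishnan, S. and Singh, A. (2018). Optimization of smooth functions with noisy observations: local minimax rates. arXiv:1803.08586.
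\bibitem{Wan} Wanner, M. et al. (2025). Variational quantum optimization with continuous bandits. Preprint.
\bibitem{YG} Yoo, W. W. and Ghosal, S. (2019). Bayesian mode and maximum estimation and accelerated rates of contraction. \emph{Bernoulli} 25.
\bibitem{Zhao} Zhao, R. (2026). The instance-dependent price of certified Lipschitz optimization. arXiv:2612.00986.
\end{thebibliography}
\end{document}
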